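\documentclass{scrartcl}
\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\pmb{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\cone}{cone}

\title{A short proof of the mixed volume formula for nef toric $b$-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Botero's formula expressing the mixed degree of nef
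toric $b$-divisors as a mixed volume. Beyond classical toric geometry, it uses
only nested compact sets and the continuity of Lebesgue measure. We also
correct the statement. In dimension at least three, the limit over all smooth
fans that originally defines the degree of a nef toric $b$-divisor exists only
if the $b$-divisor is Cartier. The formula holds in every dimension, with the
original hypotheses, when the limit is taken over the nef incarnations, or over
all fans one factor at a time. In dimension at most two no correction is needed.
\end{abstract}

\section{Introduction}
A singular metric on a line bundle may define a new divisor on every blow-up of
the underlying variety. These divisors form a $b$-divisor, and one would like
to attach a degree to it. J.~I.~Burgos, J.~Kramer and U.~K\"uhn did so in
\cite{BKK} for the line bundle of Jacobi forms, which lives on a surface, by
taking the limit of the degrees on the blow-ups. A.~M.~Botero carried this
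definition over to a smooth complete toric variety $X_\Sigma$ of any dimension
$n$. Her main result \cite[Theorem~1.2]{Bot} asserts that the functions
attached to nef toric $b$-divisors $\D_1,\dots,\D_n$ have concave extensions,
and that the stability sets $\Delta_i$ of these extensions satisfy
\begin{equation}\label{original}
\lim_{\Sigma'\in R(\Sigma)}D_{1,\Sigma'}\dotsm D_{n,\Sigma'}
=\MV(\Delta_1,\dots,\Delta_n).
\end{equation}
Here $R(\Sigma)$ is the directed set of smooth subdivisions of $\Sigma$, and
$\D$ is called nef if the set $S(\D)$ of fans $\Sigma'$ for which $D_{\Sigma'}$
is nef is cofinal. Her proof goes through local boundedness and Lipschitz
estimates, two monotonicity lemmas and two Cauchy arguments.

More general theories have appeared since, all based on approximation by nef
divisors. Botero and Burgos \cite{BB} treat toroidal $b$-divisors by weak
convergence of Monge--Amp\`ere measures. N.-B.~Dang and C.~Favre \cite{DF}
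treat all nef $b$-divisors in characteristic zero, using multiplier ideals.
The work closest to ours is that of G.~Peralta Alvarez \cite{Per}. It recovers
the toric formula for Cauchy sequences of nef divisors in the boundary topology
of Yuan and Zhang, by showing that their polytopes converge in the Hausdorff
metric.

We keep Botero's approximating polytopes, but construct their intersection
first and read off the concave function from it. No Lipschitz estimate, Cauchy
criterion or topology on divisors is then needed, and the pure and mixed cases
are proved together. The compactness argument itself is classical in convex
geometry (see \cite[Section~1.8]{Sch}).

The article is arranged as follows. Sections~\ref{notation} and~\ref{bdiv}
recall the classical facts and the definitions. In Section~\ref{main} we deduce
the formula from two short lemmas. Divisors on different models are intersected
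after pull-back to a common one.

\begin{theorem}\label{A}
Let $\D_1,\dots,\D_n$ be nef toric $b$-divisors on $X_\Sigma$, with associated
functions $\phi_i\colon N_\Q\to\Q$. Each $\phi_i$ has a unique concave
extension $\overline\phi_i\colon N_\R\to\R$. Its stability set $\Delta_i$ is
non-empty and compact, and
\begin{equation}\label{formula}
\lim_{(\Sigma_1,\dots,\Sigma_n)\in S(\D_1)\times\dots\times S(\D_n)}
D_{1,\Sigma_1}\dotsm D_{n,\Sigma_n}=\MV(\Delta_1,\dots,\Delta_n).
\end{equation}
Hence \eqref{original} holds along every cofinal set of fans on which all $n$
incarnations are nef. In particular, for a nef toric $b$-divisor $\D$ with
stability set $\Delta$,
\[
\lim_{\Sigma'\in S(\D)}D_{\Sigma'}^n=n!\vol(\Delta).
\]
If $n\le2$, then \eqref{original} holds as written.
\end{theorem}

As a complement, Proposition~\ref{iterated} shows that all fans may be used if
the factors are refined one after the other. It also gives \eqref{original} as
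written whenever at most two of the $\D_i$ are not Cartier.

We do not prove \eqref{original} as written in general, because it is false.
This is the subject of Section~\ref{higher}.

\begin{theorem}\label{B}
Let $n\ge3$. Every $X_\Sigma$ carries nef toric $b$-divisors that are not
Cartier, and every such $\D$ satisfies
\[
\liminf_{\Sigma'\in R(\Sigma)}D_{\Sigma'}^n=-\infty .
\]
\end{theorem}

Thus, for nef $\D$, the limit of $D_{\Sigma'}^n$ over all of $R(\Sigma)$ exists
exactly when $n\le2$ or $\D$ is Cartier. The proof of
\cite[Theorem~4.10]{Bot} fails in its last display, where the identity
$D_{\Sigma'}^n=n!\vol(P_{D_{\Sigma'}})$ is applied to incarnations that need
not be nef. We know of no earlier record of Theorem~\ref{B}. Our references to
\cite{Bot} are to the arXiv version, which we have not compared with the
journal version. No result of \cite{Bot,BB,DF,Per} is used below.

\section{Notation and basic facts}\label{notation}
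We work over an algebraically closed field, and divisors have rational
coefficients. Let $N$ be a lattice of rank $n$ with dual $M$, and let $\vol$ be
the Lebesgue measure on $M_\R$ for which $M$ has covolume one. Let $B$ be the
open unit ball of a norm on $M_\R$. For non-empty compact convex subsets of
$M_\R$ we put
\[
h_K(v)\coloneqq\min_{m\in K}\langle m,v\rangle,\qquad
\MV(K_1,\dots,K_n)\coloneqq
\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}(-1)^{n-\#I}\vol(K_I),
\]
where $K_I\coloneqq\sum_{i\in I}K_i$. The function $h_K\colon N_\R\to\R$ is
concave and conical (positively homogeneous), and $\MV(K,\dots,K)=n!\vol(K)$.
A concave function $f\colon N_\R\to\R$ is continuous. Its \emph{stability set}
consists of those $m\in M_\R$ for which $\langle m,\cdot\rangle-f$ is bounded
below.

Write $v_\tau$ for the primitive generator of a ray $\tau$. Let
$D=\sum a_\tau D_\tau$ be a toric divisor on a smooth complete toric variety.
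Let $\psi_D$ be the function that is linear on each cone of the fan and
satisfies $\psi_D(v_\tau)=-a_\tau$, and let
\[
P_D\coloneqq\{m\in M_\R\mid\langle m,v_\tau\rangle\ge-a_\tau
\text{ for all rays }\tau\text{ of the fan}\}.
\]
This is a compact, possibly empty, rational polytope. Pull-back to a smooth
subdivision preserves $\psi_D$, $P_D$ and intersection numbers, so we identify
a divisor with its pull-backs. We use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $D$ is nef if and only if $\psi_D$ is concave. In that case
$P_D\neq\emptyset$ and $\psi_D=h_{P_D}$
\cite[Theorems~6.1.7 and~6.3.12]{CLS}.
\item\label{T2} If $D_1,\dots,D_n$ are nef, then
$D_1\dotsm D_n=\MV(P_{D_1},\dots,P_{D_n})$ \cite[Section~5.4]{Ful}.
\item\label{T3} Every fan has a smooth subdivision that contains all of its
smooth cones \cite[Theorem~11.1.9]{CLS}.
\end{enumerate}

\section{Toric $b$-divisors}\label{bdiv}
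In this section we recall the definitions of \cite{Bot}. Fix a smooth complete
fan $\Sigma$ in $N_\R$, and order the set $R(\Sigma)$ of its smooth
subdivisions by refinement. By \ref{T3} this set is directed, and each rational
ray belongs to all sufficiently fine fans.

\begin{Def}
A \emph{toric $b$-divisor} on $X_\Sigma$ is a family
$\D=(D_{\Sigma'})_{\Sigma'\in R(\Sigma)}$ of toric divisors on the varieties
$X_{\Sigma'}$, called its \emph{incarnations}, that is compatible with
push-forward. It is \emph{Cartier} if all sufficiently fine incarnations are
pull-backs of a single one. It is \emph{nef} if
\[
S(\D)\coloneqq\{\Sigma'\in R(\Sigma)\mid D_{\Sigma'}\text{ is nef}\}
\]
is cofinal in $R(\Sigma)$.
\end{Def}

Compatibility means that the coefficient $a_\tau$ of $D_\tau$ is the same for
all fans containing $\tau$. So $\D$ amounts to the conical function
$\phi\colon N_\Q\to\Q$ with $\phi(v_\tau)=-a_\tau$. We write $\psi_{\Sigma'}$
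and $P_{\Sigma'}$ for the function and the polytope of $D_{\Sigma'}$. Then
$\psi_{\Sigma'}$ agrees with $\phi$ on the rays of $\Sigma'$, and $\D$ is
Cartier if and only if $\phi$ is the restriction of some $\psi_{\Sigma'}$.

\section{Integrability of nef toric $b$-divisors}\label{main}
In this section we prove Theorem~\ref{A}. The first lemma produces the convex
set, its approximation by polytopes and the concave extension.

\begin{lemma}\label{nested}
Let $\D$ be a nef toric $b$-divisor with function $\phi$, and put
\[
\Delta\coloneqq\{m\in M_\R\mid\langle m,v\rangle\ge\phi(v)
\text{ for all }v\in N_\Q\}.
\]
\begin{enumerate}[label=(\arabic*)]
\item $\Delta$ is non-empty, compact and convex. For each $\varepsilon>0$, all
sufficiently fine $\Sigma'$ satisfy
$\Delta\subseteq P_{\Sigma'}\subseteq\Delta+\varepsilon B$.
\item $h_\Delta$ is the unique concave extension of $\phi$ to $N_\R$, and its
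stability set is $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Refining $\Sigma'$ adds inequalities to those defining $P_{\Sigma'}$, and
every rational ray eventually occurs. Hence the compact convex sets
$P_{\Sigma'}$ decrease to $\Delta$. Each contains the polytope of a nef
incarnation, so none is empty, and neither is $\Delta$. The compact sets
$P_{\Sigma'}\setminus(\Delta+\varepsilon B)$ decrease to the empty set, so they
are eventually empty.

(2) Let $v\in N_\Q$. By (1), $h_{P_{\Sigma'}}(v)$ tends to $h_\Delta(v)$. Every
sufficiently fine $\Sigma'\in S(\D)$ has a ray through $v$, and then \ref{T1}
gives $h_{P_{\Sigma'}}(v)=\psi_{\Sigma'}(v)=\phi(v)$. Thus $h_\Delta$ extends
$\phi$, and uniqueness follows from continuity. The continuous conical function
$\langle m,\cdot\rangle-h_\Delta$ is bounded below exactly when it is
non-negative on $N_\Q$, that is, when $m\in\Delta$.
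\end{proof}

The second lemma is an elementary case of the continuity of mixed volumes.

\begin{lemma}\label{outer}
Fix non-empty compact convex sets $\Delta_1,\dots,\Delta_n$. As
$\varepsilon\to0$, the number $\MV(K_1,\dots,K_n)$ tends to
$\MV(\Delta_1,\dots,\Delta_n)$, uniformly over compact convex sets with
$\Delta_i\subseteq K_i\subseteq\Delta_i+\varepsilon B$.
\end{lemma}

\begin{proof}
For each $I$ we have $\Delta_I\subseteq K_I\subseteq\Delta_I+n\varepsilon B$.
The bounded sets on the right decrease to the compact set $\Delta_I$, so their
volumes tend to $\vol(\Delta_I)$. Now take the alternating sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{nested} gives the assertions about $\overline\phi_i$ and $\Delta_i$.
For $\Sigma_i\in S(\D_i)$, fact \ref{T2} and the two lemmas give
\[
D_{1,\Sigma_1}\dotsm D_{n,\Sigma_n}
=\MV(P_{1,\Sigma_1},\dots,P_{n,\Sigma_n})
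\longrightarrow\MV(\Delta_1,\dots,\Delta_n).
\]
This is \eqref{formula}. The next two assertions follow by taking
$\Sigma_1=\dots=\Sigma_n$.

Finally, if $n\le2$, then $S(\D)=R(\Sigma)$ for every nef $\D$. For $n=1$ there
is only one fan. For $n=2$, given $\Sigma'$, choose
$\pi\colon X_{\Sigma''}\to X_{\Sigma'}$ with $\Sigma''\in S(\D)$. Then
$D_{\Sigma'}\cdot C=D_{\Sigma''}\cdot\pi^*C\ge0$ for every curve $C$.
\end{proof}

\begin{rem}
This degree satisfies the Hilbert--Samuel formula of \cite[Theorem~1.3]{Bot}.
Indeed, $H^0(X_\Sigma,\ell\D)$ is the intersection of the spaces
$H^0(X_{\Sigma'},\lfloor\ell D_{\Sigma'}\rfloor)$, which have as bases the
characters in $\ell P_{\Sigma'}\cap M$ \cite[Proposition~4.3.3]{CLS}. So it has
as a basis the characters in $\ell\Delta\cap M$. As $\Delta$ is Jordan
measurable, $h^0(X_\Sigma,\ell\D)/\ell^n$ tends to $\vol(\Delta)$.
\end{rem}

\subsection*{Limits over all fans}
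The following complement is not needed for Theorem~\ref{A} or Theorem~\ref{B}.
It uses two more standard facts. First, $\MV$ is monotone under inclusion in
each argument \cite[Section~5.1]{Sch}. Second, every toric divisor is a
difference of nef toric divisors on some refinement, because complete fans have
projective refinements \cite[Theorem~6.1.18]{CLS}.

\begin{prop}\label{iterated}
In the situation of Theorem~\ref{A},
\[
\lim_{\Sigma_1\in R(\Sigma)}\dotsm\lim_{\Sigma_n\in R(\Sigma)}
D_{1,\Sigma_1}\dotsm D_{n,\Sigma_n}=\MV(\Delta_1,\dots,\Delta_n).
\]
If at most two of the $\D_i$ are not Cartier, then \eqref{original} holds as
written.
\end{prop}

\begin{proof}
We show by descending induction on $j$ that
\[
L_j(E_1,\dots,E_j)\coloneqq\lim_{\Sigma_{j+1}}\dotsm\lim_{\Sigma_n}
E_1\dotsm E_j\,D_{j+1,\Sigma_{j+1}}\dotsm D_{n,\Sigma_n}
\]
exists for all toric divisors $E_i$ on any of the models, and that it equals
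$\MV(P_{E_1},\dots,P_{E_j},\Delta_{j+1},\dots,\Delta_n)$ when the $E_i$ are
nef. The case $j=n$ is \ref{T2}, and the case $j=0$ is the first assertion.

To pass from $j$ to $j-1$, we may assume by multilinearity that
$E_1,\dots,E_{j-1}$ are nef. Put
\[
\lambda(E)\coloneqq L_j(E_1,\dots,E_{j-1},E),\qquad
V(K)\coloneqq\MV(P_{E_1},\dots,P_{E_{j-1}},K,\Delta_{j+1},\dots,\Delta_n).
\]
The linear form $\lambda$ is non-negative on effective divisors: if
$E=A-A'\ge0$ with $A,A'$ nef, then $P_{A'}\subseteq P_A$, and so
$\lambda(E)=V(P_A)-V(P_{A'})\ge0$.

Fix $\Sigma_0\in R(\Sigma)$ and put $Q\coloneqq P_{j,\Sigma_0}$. If $\Sigma'$
is so fine that $h_Q$ is linear on its cones, then
\[
h_Q\le\psi_{j,\Sigma'}\le h_{P_{j,\Sigma'}}.
\]
The first inequality holds because $h_Q\le h_{\Delta_j}=\psi_{j,\Sigma'}$ on
the rays of $\Sigma'$, and the second by the definition of $P_{j,\Sigma'}$.
So $D_{j,\Sigma'}$ lies between the nef divisors with polytopes $P_{j,\Sigma'}$
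and $Q$, and
\[
V(\Delta_j)\le V(P_{j,\Sigma'})\le\lambda(D_{j,\Sigma'})\le V(Q).
\]
By the two lemmas, $V(Q)$ tends to $V(\Delta_j)$ as $\Sigma_0$ is refined.
Hence $\lambda(D_{j,\Sigma'})$ tends to $V(\Delta_j)$, which completes the
induction.

For the second assertion we may assume that $n\ge2$ and that
$\D_1,\dots,\D_{n-2}$ are Cartier. They are then given by nef divisors $E_i$
with polytopes $\Delta_i$. For sufficiently fine $\Sigma'$, the projection
formula shows that $E_1\dotsm E_{n-2}D_{n-1,\Sigma'}D_{n,\Sigma''}$ does not
depend on $\Sigma''\ge\Sigma'$. Therefore
\[
D_{1,\Sigma'}\dotsm D_{n,\Sigma'}=L_{n-1}(E_1,\dots,E_{n-2},D_{n-1,\Sigma'}),
\]
which tends to $L_{n-2}(E_1,\dots,E_{n-2})=\MV(\Delta_1,\dots,\Delta_n)$.
\end{proof}

\begin{rem}
Lemma~\ref{nested} and Proposition~\ref{iterated} remain true if the functions
are only assumed to be $\Q$-concave. Nefness served only to show that
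$P_{\Sigma'}\ne\emptyset$ and $h_{P_{\Sigma'}}(v)=\phi(v)$ for rational $v$ on
a ray of $\Sigma'$. For $\Q$-concave $\phi$ and such $v$, the maximum of
$\sum c_\tau\phi(v_\tau)$ subject to $c_\tau\in\Q_{\ge0}$ and
$\sum c_\tau v_\tau=v$ is $\phi(v)$, where $\tau$ runs over the rays of
$\Sigma'$. Both statements then follow from linear programming duality.
\end{rem}

\section{The case $n\ge3$}\label{higher}
In this section we prove Theorem~\ref{B}. We lower the degree by blowing up
many points on a fixed invariant subvariety of codimension two, and then give
an example to which this applies.

Let $\D$ be a nef toric $b$-divisor with function $\phi$. For a smooth cone
$\sigma$ with primitive generators $v_1,\dots,v_d$, where $d\ge2$, put
\[
v_\sigma\coloneqq v_1+\dots+v_d,\qquad
\mu(\sigma)\coloneqq\phi(v_\sigma)-\phi(v_1)-\dots-\phi(v_d).
\]
This is the analogue of the jumping function that \cite[Section~5]{Bot} uses
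on surfaces. By Lemma~\ref{nested}, $\phi$ is superadditive. Hence
$\mu(\sigma)\ge\mu(\tau)\ge0$ for every two-dimensional face $\tau$ of
$\sigma$.

Let $\sigma\in\Sigma'$, and let $\Sigma''\in R(\Sigma)$ be the star subdivision
of $\Sigma'$ at $v_\sigma$. It corresponds to the blow-up $\pi$ of the orbit
closure of $\sigma$ \cite[Section~3.3]{CLS}. Comparing coefficients along the
exceptional divisor $E$ gives
\begin{equation}\label{jump}
D_{\Sigma''}=\pi^*D_{\Sigma'}-\mu(\sigma)E .
\end{equation}
If $\dim\sigma=n$, the center is a point. Then $\pi^*D_{\Sigma'}\cdot E=0$ and
$E^n=(-1)^{n-1}$, so
\begin{equation}\label{drop}
D_{\Sigma''}^n=D_{\Sigma'}^n-\mu(\sigma)^n .
\end{equation}

The next lemma uses Euclid's algorithm on two-dimensional cones, a device
familiar from the work of De Concini and Procesi \cite{DP}.

\begin{lemma}\label{euclid}
If $\D$ is not Cartier, then every $\Sigma_0\in R(\Sigma)$ has a smooth
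subdivision containing a two-dimensional cone $\tau$ with $\mu(\tau)>0$.
\end{lemma}

\begin{proof}
Choose $x\in N$ with $\phi(x)\ne\psi_{\Sigma_0}(x)$. Write
$x=a_1v_1+\dots+a_dv_d$, where the $v_i$ are the primitive generators of a cone
of $\Sigma_0$ and $a_1\ge\dots\ge a_d>0$ are integers. If $d\ge2$, subdivide at
$v_1+v_2$. In the new fan,
\[
x=(a_1-a_2)v_1+a_2(v_1+v_2)+a_3v_3+\dots+a_dv_d ,
\]
and the sum of the coefficients has decreased. After finitely many such steps,
$x$ lies on a ray of a fan $\Sigma'$, so that
$\psi_{\Sigma'}(x)=\phi(x)\ne\psi_{\Sigma_0}(x)$. By \eqref{jump}, one of the
subdivided cones has $\mu\neq0$, and hence $\mu>0$.
\end{proof}

\begin{prop}\label{diverge}
If $n\ge3$ and $\D$ is nef but not Cartier, then for every
$\Sigma_0\in R(\Sigma)$ the numbers $D_{\Sigma'}^n$ with $\Sigma'\ge\Sigma_0$
are unbounded below.
\end{prop}

\begin{proof}
Take a subdivision of $\Sigma_0$ and a cone $\tau$ as in Lemma~\ref{euclid}.
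Choose an $n$-dimensional cone $\sigma\supseteq\tau$ of this fan and subdivide
at $v_\sigma$. By \eqref{drop}, the degree falls by at least $\mu(\tau)^n>0$.
Since $n\ge3$, the face $\tau$ of $\sigma$ is proper, so it is still a cone of
the new fan. The step can therefore be repeated indefinitely with the same
$\tau$.
\end{proof}

It remains to exhibit a toric $b$-divisor that is not Cartier and has a cofinal
set of nef incarnations.

\begin{exa}\label{example}
Let $n\ge2$ and let $\Sigma$ be any smooth complete fan. Identify $N$ with
$\Z^{n-1}\times\Z$, with coordinates $(u,z)$, and put
$|u|\coloneqq\sum|u_i|$ and $e\coloneqq(0,1)$. Define
\[
f_k(u,z)\coloneqq\min\{0,\,z-k|u|\},\qquad
\phi\coloneqq\sum_{k\ge1}2^{-k}f_k .
\]
Each $f_k$ is conical and concave. If $u=0$, then $\phi=\min\{0,z\}$. If
$u\ne0$, then $f_k=z-k|u|$ for all large $k$. So $\phi$ is rational on $N_\Q$
and defines a toric $b$-divisor $\D$. For $|u|=1$, the function
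$z\mapsto\phi(u,z)$ has slope $2^{-j}$ on $[j,j+1]$ for every integer $j\ge0$.
Hence $\D$ is not Cartier.

To see that $\D$ is nef, let $\Sigma_0\in R(\Sigma)$. After refining it, we may
assume that each of its cones lies in a coordinate orthant. Then $|u|$ is
linear on its cones, and $e$ generates one of its rays. Choose an integer
$r\ge1$ so large that $g\coloneqq z-r|u|$ is negative at all the other ray
generators. Cut every cone of $\Sigma_0$ along $z=k|u|$ for $k=1,\dots,r$. This
gives a fan $\Sigma_1$ on whose cones $|u|,f_1,\dots,f_r$ are linear.

The region $\{g\ge0\}$ is covered by the cones $\sigma\cap\{g\ge0\}$ of
$\Sigma_1$, where $\sigma\in\Sigma_0$. Such a cone is $\{0\}$ if
$e\notin\sigma$. If $\sigma$ has primitive generators $e,v_2,\dots,v_d$, it is
\[
\cone\bigl(e,\;v_2-g(v_2)e,\;\dots,\;v_d-g(v_d)e\bigr).
\]
This cone is smooth because the $g(v_i)$ are integers, and $g$ vanishes at its
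generators other than $e$. By \ref{T3}, $\Sigma_1$ has a smooth subdivision
$\Sigma'$ containing all these cones. So $g\le0$ at every ray generator of
$\Sigma'$ except $e$.

For $k>r$, the functions $f_k$ and $f_r-(k-r)|u|$ agree at $e$ and on
$\{g\le0\}$, hence on all rays of $\Sigma'$. It follows that
\[
\psi_{\Sigma'}=\sum_{k\le r}2^{-k}f_k
+\sum_{k>r}2^{-k}\bigl(f_r-(k-r)|u|\bigr),
\]
because both sides are linear on the cones of $\Sigma'$ and agree on its rays.
Every summand is concave, so $D_{\Sigma'}$ is nef by \ref{T1}. As
$\Sigma'\ge\Sigma_0$, the set $S(\D)$ is cofinal.
\end{exa}

Proposition~\ref{diverge} and Example~\ref{example} together prove
Theorem~\ref{B}.

\end{document}
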